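# An elementary proof of the structure theorem for the octuplet algebra and the parafermion algebras at level −3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović, Milas and Wang determined the structure of the vertex algebras $\mathcal W(2)_{A_2}$, $N_{-3/2}(\mathfrak{sl}_3)$ and $N_{-3/2}(\mathfrak{sl}_2)$ over Zamolodchikov's algebra of central charge $-10$. We give a short proof inside a rank two Fock space. The characters come from inclusion–exclusion for two subspaces. Simplicity comes from one operator product and the Zariski density of the dominant weights. The same operator product identifies both parafermion algebras.

## 1. The theorem

### Notation

Let $G=SL_3(\mathbb C)$, with diagonal torus $T$. Identify $\mathfrak h=\operatorname{Lie}T$ with its dual by the trace form, and let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the weights of $\mathbb C^3$. Put
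$$\alpha_i=\varepsilon_i-\varepsilon_{i+1},\quad \varpi_1=\varepsilon_1,\quad \varpi_2=-\varepsilon_3,\quad \rho=\alpha_1+\alpha_2,\quad \mu_i=(\mu,\alpha_i).$$
Write $P$, $Q$, $P_+$ for the weight lattice, the root lattice and the dominant weights. Let $R_\lambda$ be the irreducible $G$-module of highest weight $\lambda$.

Consider the Heisenberg algebra $[a(m),b(n)]=2m(a,b)\delta_{m+n,0}$, where $a,b\in\mathfrak h$. Let $S$ be the polynomial algebra in the $a(-n)$, $n>0$, graded by giving $a(-n)$ *depth* $n$. The Fock module of *charge* $\mu$ is $\pi_\mu=Se^\mu$, on which $a(0)=2(a,\mu)$. We use the usual vertex operators with trivial cocycle:
$$Y(e^\mu,z)=e^\mu z^{\mu(0)}\exp\Big(\sum_{n>0}\frac{\mu(-n)}n z^n\Big)\exp\Big(-\sum_{n>0}\frac{\mu(n)}n z^{-n}\Big).$$
Modes are defined by $Y(u,z)=\sum u_nz^{-n-1}$.

The conformal vector $\omega$ is the standard one minus $\frac12\rho(-2)\mathbf 1$. It has central charge $-10$ and gives $e^\mu$ the weight
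$$\Delta(\mu)=(\mu,\mu+\rho).$$
We write $\operatorname{ch}$ for the trace of $q^{L(0)}$, and $(q)_\infty=\prod_{n>0}(1-q^n)$.

For $\mu\in P$, let $K_i^\mu\subset\pi_\mu$ be the kernel of the screening operator $D_i=\operatorname{Res}_zY(e^{\alpha_i/2},z)$. Put
$$K_i=\bigoplus_{\mu\in P}K_i^\mu,\qquad \Omega^\mu=K_1^\mu\cap K_2^\mu,\qquad \Omega=\bigoplus_{\mu\in P}\Omega^\mu.$$
For a coset $c\in P/Q$ put $\Omega_c=\bigoplus_{\mu\in c}\Omega^\mu$, and let $V=\Omega_Q$. In the notation of [AMW], with $\gamma_i=-\alpha_i$,
$$V=\mathcal W(2)_{A_2},\qquad \Omega^0=\mathcal W^0(2)_{A_2}.$$

Let $\mathcal W\subset\Omega^0$ be the universal Zamolodchikov algebra $\mathcal W(2,3)_{-10}$ in its Miura realization. For $\lambda\in P_+$, let $T_\lambda=T^{1/2}_{\lambda,0}$ be the Drinfeld–Sokolov reduction of the Weyl module of highest weight $\lambda$ and level $-5/2$. Thus $T_0=\mathcal W$. Finally, $N(\mathfrak g)=N_{-3/2}(\mathfrak g)$ is the commutant of the Cartan currents in the simple affine vertex algebra $L_{-3/2}(\mathfrak g)$.

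### Statement

**Theorem.**

**(a)** The vertex algebra $V$ is simple. The group $G$ acts on $\Omega$ by automorphisms, and $\Omega^G=\mathcal W$.

**(b)** For every $\lambda\in P_+$, the $\mathcal W$-module $T_\lambda$ is irreducible and isomorphic to $\mathcal We^\lambda$. As $G\times\mathcal W$-modules,
$$\Omega\cong\bigoplus_{\lambda\in P_+}R_\lambda\otimes T_\lambda,\qquad V\cong\bigoplus_{\lambda\in P_+\cap Q}R_\lambda\otimes T_\lambda .$$

**(c)** We have $N(\mathfrak{sl}_3)\cong V^T=\Omega^0$ and $N(\mathfrak{sl}_2)\cong V^{GL_2}$, where $GL_2\supset T$ is a Levi subgroup. Both are completely reducible $\mathcal W$-modules:
$$N(\mathfrak{sl}_3)\cong\bigoplus_{\lambda\in P_+\cap Q}T_\lambda^{\oplus(\min(\lambda_1,\lambda_2)+1)},\qquad N(\mathfrak{sl}_2)\cong\bigoplus_{m\ge0}T_{m\rho}.$$

**(d)** Each of $N(\mathfrak{sl}_3)$ and $N(\mathfrak{sl}_2)$ is generated by two primary vectors, of weights $3$ and $4$.

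**(e)** For every conformal embedding $N(\mathfrak{sl}_2)\to\Omega^0$, both $V$ and $\Omega^0$ are completely reducible $N(\mathfrak{sl}_2)$-modules.

This contains Theorems 1.1–1.3 of [AMW]. The index set in their Theorem 1.3 is misprinted in the arXiv version, and (c) agrees with the statement they prove in Theorem 10.1.

### Earlier proofs

The proof in [AMW] draws on:

- the realization of $L_{-3/2}(\mathfrak{sl}_3)$ through the $N=4$ superconformal algebra, and the resulting isomorphism $N(\mathfrak{sl}_3)\cong\Omega^0$ [A];
- the decomposition of that $N=4$ algebra [A, ACGY];
- Sugimoto's $\mathfrak{sl}_3$-action [S1], for which a direct construction is also sketched;
- the theory of Heisenberg cosets [CKLR] and quantum Galois theory [DLM, DM];
- a rank two false theta formula for $\operatorname{ch}\Omega^0$ [BKMZ].

Following Feigin and Tipunin [FT], Sugimoto [S1, S2] proved (a) and (b) in much greater generality, for all simply laced types and all $p\ge h-1$, where $h$ is the Coxeter number. He obtains the characters from a cohomology vanishing theorem on the flag variety and the Atiyah–Bott formula. He obtains simplicity from Serre duality for sheaves of vertex algebra modules. Li and Sugimoto [LS] axiomatized and extended this method. These are the only proofs I know.

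### What is new

The proof below assumes none of those results. Its main new steps are the character computation (Lemma 2), the simplicity argument (Lemma 3), and the direct identification of the parafermion algebras (Section 7). Part (d) also sharpens [AMW], where the generators of $N(\mathfrak{sl}_3)$ have weights $3,4,4$. The proof is specific to $A_2$ and $p=2$.

Some ideas are borrowed and reproved here. The twisted sector argument in Lemma 1 comes from [AMW, Lemma 4.1]. Lemma 4 is the density argument of [KR, DLM]. The first step of Lemma 5 comes from [DM]. Section 7 reverses the vacuum space construction of [DL].

## 2. Standard facts

Besides classical representation theory and the boson–fermion correspondence, we use three groups of facts. None of them asserts irreducibility or gives the size of $\Omega$.

**(F1) Lattice vertex operators** ([DL]; see also [LL, §4.5]). The space $\bigoplus_{\mu\in Q}\pi_\mu$ is a vertex algebra. Its fields are local with all fields of $\bigoplus_{\mu\in P}\pi_\mu$, and their residues are derivations. An orthogonal splitting of $\mathfrak h$ splits $Y$ as a tensor product. We also have:

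- *Skew-symmetry.* Let $u\in\pi_\mu$, $v\in\pi_\nu$ and $s\in2(\mu,\nu)+2\mathbb Z$. If $Y(u,z)v=z^sf(z)$, then $Y(v,z)u=z^se^{zL(-1)}f(-z)$.
- *Associativity.* Suppose each of $u,v,x$ has charges in a single coset of $Q$ in $P$. Then $u_mv_nx$ is a finite linear combination of vectors $(u_kv)_lx$. One combination works for all such $x$ in a given finite-dimensional space.

**(F2) The Miura realization** ([FZ], [FB, Ch. 15]). The algebra $\mathcal W\subset\Omega^0$ is freely generated by $\omega$ and a primary vector $w$ of weight $3$. The product $w_3w$ is a nonzero multiple of $\omega$.

Define the *symbol* map $S\to\operatorname{Sym}\mathfrak h$ by $a(-1)\mapsto a$ and $a(-n)\mapsto0$ for $n\geq2$. The symbols of $\omega$ and $w$ are nonzero multiples of
$$p_2=\varepsilon_1\varepsilon_2+\varepsilon_1\varepsilon_3+\varepsilon_2\varepsilon_3,\qquad p_3=\varepsilon_1\varepsilon_2\varepsilon_3 .$$
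Write $W(n)=w_{n+2}$. Up to normalization, $W(0)$ acts on $e^\lambda$ by $\prod_i(\varepsilon_i,2\lambda+\rho)$. For example, $e^{m\rho}$ has highest weight $(2m(m+1),0)$.

**(F3) The modules $T_\lambda$** ([AF, Theorem 2.1, Lemma 3.2 and (5.7)]). We have
$$\operatorname{ch}T_\lambda=\frac{q^{\Delta(\lambda)}(1-q^{\lambda_1+1})(1-q^{\lambda_2+1})(1-q^{\lambda_1+\lambda_2+2})}{(q)_\infty^2}.$$
By the Weyl denominator formula, this says
$$\operatorname{ch}T_\lambda=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\operatorname{ch}\pi_{\sigma(\lambda+\rho)-\rho}.\tag{1}$$
Reducing the canonical map from the Weyl module to the Wakimoto module gives a $\mathcal W$-homomorphism $T_\lambda\to\pi_\lambda$. It sends the class of the highest weight vector to $e^\lambda$.

## 3. The action of $G$

**Lemma 1.** *We have $\operatorname{ch}K_i^{s_i\mu}=\operatorname{ch}K_i^\mu$, where $s_i$ is the reflection in $\alpha_i$. The space $\Omega$ is closed under $Y$, and $G$ acts on it by automorphisms fixing $\omega$. The $T$-weight spaces are the $\Omega^\mu$, and the lowering operators are $F_i=\operatorname{Res}_zY(e^{-\alpha_i},z)$.*

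*Proof.* Let $\{i,j\}=\{1,2\}$ and $\alpha=\alpha_i$. Split $\mathfrak h=\mathbb C\alpha\oplus\alpha^\perp$.

*Step 1: $SL_2$ acts on $K_i$.* The vectors $\eta=e^{\alpha/2}$ and $\xi=e^{-\alpha/2}$ are free fermions. Their Fock space is the exterior algebra on the $\eta_{-n},\xi_{-n}$ with $n\ge1$, and $D_i=\eta_0=\partial/\partial\xi_{-1}$. So the kernel of $D_i$ equals its image:
$$K_i^\mu=D_i\,\pi_{\mu-\alpha/2}.\tag{2}$$

The kernel in the fermionic Fock space is the subalgebra $SF$ generated by $\eta$ and $\chi=2\partial\xi$. These are the symplectic fermions [K]. Their operator products are given by a symplectic form on $\mathbb C\eta\oplus\mathbb C\chi$, so $SL_2$ acts on $SF$ by automorphisms.

Let $SL_2$ act trivially on the Fock spaces of $\alpha^\perp$. Since $P+\alpha=P$, it then acts on the subalgebra $K_i$. It fixes $\omega$, whose component along $\alpha$ is $\frac12\chi_{-1}\eta$. This gives the first assertion.

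The derivation $F_i$ sends $\eta\mapsto\chi\mapsto0$, so it is the lowering operator. Let $E_i$ be the raising operator. Then $[E_i,F_i]$ acts on $K_i^\mu$ by $\mu_i$.

*Step 2: this action preserves $\Omega$.* The component of $\alpha_j/2$ along $\alpha$ is $-\alpha/4$. The vector $e^{-\alpha/4}$ generates a twisted $SF$-module, on which $\eta$ and $\chi$ have half-integer modes. Both $Y(\eta,z)e^{-\alpha/4}$ and $Y(\chi,z)e^{-\alpha/4}$ begin with $z^{-1/2}$, so the positive modes kill $e^{-\alpha/4}$.

This module is therefore the exterior algebra on the negative modes, and $SL_2$ acts on it fixing $e^{-\alpha/4}$. The identity $gY(u,z)g^{-1}=Y(gu,z)$ holds there for $u=\eta,\chi$, hence for all $u\in SF$. Thus the map
$$u\longmapsto\operatorname{Res}_z\,e^{zL(-1)}Y(u,-z)e^{\alpha_j/2}\qquad(u\in K_i)$$
is $SL_2$-equivariant. By skew-symmetry it equals $(-1)^{\mu_j}D_j$ on $K_i^\mu$. So its kernel is $\Omega$, which is therefore $SL_2$-stable.

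*Step 3: the two actions generate $G$.* The vector $e^{-\alpha_j}$ is $\eta$ tensored with an exponential of charge in $\alpha^\perp$. So it lies in $K_i$ and is killed by the derivation $E_i$. Hence $[E_i,F_j]=0$ on $\Omega$. The relations with $\mathfrak h$ follow from the charges of $E_i$ and $F_i$.

Each $L(0)$-eigenspace of $\Omega$ is finite-dimensional. In its endomorphism algebra, $E_j$ is a lowest weight vector of weight $-1$ for the $i$-th $\mathfrak{sl}_2$. So $(\operatorname{ad}E_i)^2E_j=0$, and likewise $(\operatorname{ad}F_i)^2F_j=0$. By Serre's theorem $\mathfrak{sl}_3$ acts by derivations, and this action integrates to $G$. ∎

## 4. The character

Let $M_\lambda\subset\Omega^\lambda$ be the space of $G$-highest weight vectors of charge $\lambda$. Then $\Omega\cong\bigoplus_{\lambda\in P_+}R_\lambda\otimes M_\lambda$.

**Lemma 2.** $\operatorname{ch}M_\lambda=\operatorname{ch}T_\lambda$.

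*Proof.* Identify every $\pi_\mu$ with $S$. Give $S$ the nondegenerate symmetric form for which $a(n)$ has transpose $-a(-n)$ when $n\neq0$. Different depths are orthogonal. For fixed $i$ write
$$\exp\Big(\sum_{n>0}\frac{\alpha_i(-n)}{2n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_i(n)}{2n}z^{-n}\Big)=\sum_mX_mz^m .$$
Transposition replaces $z$ by $z^{-1}$, so the transpose of $X_m$ is $X_{-m}$.

On $\pi_\mu$ we have $D_i=X_{-1-\mu_i}$. Hence (2) reads
$$K_i^\mu=\ker X_{-1-\mu_i}=\operatorname{im}X_{-\mu_i}.$$
Put $\mu'=-\rho-\mu$. Then $(K_i^\mu)^\perp=\operatorname{im}X_{1+\mu_i}=K_i^{\mu'}$, and therefore
$$(\Omega^\mu)^\perp=K_1^{\mu'}+K_2^{\mu'}.$$
Since $\Delta(\mu')=\Delta(\mu)$, counting dimensions in each depth gives
$$\operatorname{ch}\pi_\mu=\operatorname{ch}\Omega^\mu+\operatorname{ch}K_1^{\mu'}+\operatorname{ch}K_2^{\mu'}-\operatorname{ch}\Omega^{\mu'}.$$

Take $\mu=\sigma(\lambda+\rho)-\rho$, so that $\mu'=-\sigma(\lambda+\rho)$, and sum over $\sigma\in\mathfrak S_3$ with signs. By Lemma 1, each of the last three terms is invariant under a simple reflection of $\mu'$, so each sums to zero. By Weyl's character formula, the terms $\operatorname{ch}\Omega^\mu$ sum to $\operatorname{ch}M_\lambda$. By (1), the left side sums to $\operatorname{ch}T_\lambda$. ∎

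In particular, the lowest weight space of $M_\lambda$ is $\mathbb Ce^\lambda$, and the weight zero space of $\Omega$ is $\mathbb C\mathbf 1$.

For nonzero $\lambda\in P_+\cap Q$ we have $\Delta(\lambda)\ge4$, with equality only for $\lambda=\rho$. So $G$ fixes all vectors of $V$ of weight at most $3$, including $w$. Hence $\mathcal W\subset M_0$, and Lemma 2 gives
$$\Omega^G=\mathcal W.\tag{3}$$

## 5. Simplicity

We need one calculation. For $\{i,j\}=\{1,2\}$, the formula for $Y$ gives $F_je^{\varpi_j}=-\alpha_j(-1)e^{\varpi_j-\alpha_j}$. Applying $F_i$ gives the following vector of $\Omega$:
$$\begin{aligned}y_i=F_iF_je^{\varpi_j}&=\operatorname{Res}_z\,z^{-2}\Big(\frac2z-\alpha_j(-1)\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_i(-n)}nz^n\Big)e^{-\varpi_i}\\&=\big(\alpha_i(-1)\rho(-1)-\alpha_i(-2)\big)e^{-\varpi_i}.\end{aligned}$$
Its field is the normally ordered product of $\alpha_i(z)\rho(z)-\partial\alpha_i(z)$ with $Y(e^{-\varpi_i},z)$. Positive Heisenberg modes kill $e^\lambda$, so $Y(y_i,z)e^\lambda$ has symbol
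$$z^{-2(\varpi_i,\lambda)-2}\Big[(2\lambda_i+\alpha_iz)(2\lambda_1+2\lambda_2+\rho z)+2\lambda_i\Big]\exp(-\varpi_iz).\tag{4}$$
In particular, some mode of $y_i$ sends
$$e^\lambda\longmapsto 2\lambda_i(2\lambda_1+2\lambda_2+1)\,e^{\lambda-\varpi_i}.\tag{5}$$

An *ideal* of $\Omega$ means a subspace stable under all modes of $\Omega$.

**Lemma 3.** *The only ideals of $\Omega$ are $0$ and $\Omega$. Each $\Omega_c$ is an irreducible $V$-module.*

*Proof.* *Step 1: generic Fock modules.* Fix $d$. Call $\mu\in\mathfrak h$ *good* if the operators $L(n),W(n)$ with $1\le n\le d$ have zero common kernel in each of the depths $1,\dots,d$ of $\pi_\mu$. These operators depend polynomially on $\mu$, so the good $\mu$ form a Zariski open set.

This set is nonempty. Indeed, by (F2), on $\pi_{t\mu}$ we have
$$L(n)=t\,a(n)+O(1),\qquad W(n)=t^2\,b(n)+O(t)\qquad(n>0,\ t\to\infty),$$
where $a$ and $b$ are nonzero multiples of the gradients of $p_2$ and $p_3$ at $\mu$. For regular $\mu$ these gradients form a basis of $\mathfrak h$. The $a(n),b(n)$ with $n\le d$ then span all the partial derivatives in the variables of depth at most $d$. So $t\mu$ is good for large $t$.

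*Step 2: ideals.* Let $I$ be the sum of all proper ideals. It has no component of weight zero, so it is proper. It is $T$-stable, so it is graded by charge. Suppose $I$ contains a vector $u\ne0$ of charge $\nu$ and depth $d$.

The coefficient of $z^{2(\nu,\lambda)}$ in $Y(u,z)e^\lambda$ is $f(\lambda)e^{\lambda+\nu}$, where $f(\lambda)\in S$ has depth $d$ and depends polynomially on $\lambda$. The polynomial $f$ is nonzero, because $f(0)e^\nu=u$. The weights $\lambda\in P_+$ with $\lambda+\nu\in P_+$ are Zariski dense in $\mathfrak h$. Choose one for which $f(\lambda)\ne0$ and $\lambda+\nu$ is good.

Since $e^\lambda\in\Omega$, skew-symmetry gives $f(\lambda)e^{\lambda+\nu}\in I$. A nonzero homogeneous vector of least depth in $I\cap\pi_{\lambda+\nu}$ therefore has depth at most $d$. It is killed by all $L(n),W(n)$ with $n>0$, so by goodness its depth is $0$. Thus $e^{\lambda+\nu}\in I$.

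The scalar in (5) is nonzero for every dominant weight whose $i$-th coordinate is positive. Applying (5) repeatedly gives $\mathbf 1\in I$, a contradiction. So $I=0$.

*Step 3: the modules $\Omega_c$.* Let $0\ne x\in\Omega_c$. By associativity, the vectors $u_nx$ with $u\in\Omega$ span an ideal, which must be $\Omega$. Its part in $\Omega_c$ is spanned by the $u_nx$ with $u\in V$. ∎

Lemmas 1 and 3, together with (3), prove **(a)**.

## 6. Multiplicity spaces and generators

**Lemma 4.** *Let $H\subset G$ be a closed reductive subgroup and $X\subset\Omega_c$ a finite-dimensional $H$-submodule. Every $H$-linear map $X\to\Omega_c$ is the restriction of a linear combination of modes of $V^H$.*

*Consequently, for each irreducible $H$-module $R$, the $V^H$-module $\operatorname{Hom}_H(R,\Omega_c)$ is zero or irreducible, and $\Omega_c$ is completely reducible over $V^H$.*

*Proof.* By Lemma 3, Schur's lemma and Jacobson's density theorem, every linear map $X\to\Omega_c$ is given by a polynomial in the modes of $V$. By associativity it is given by a linear combination of single modes. So the $H$-linear map
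$$V[t,t^{-1}]\to\operatorname{Hom}(X,\Omega_c),\qquad ut^n\mapsto u_n|_X,$$
is onto. Both sides are completely reducible $H$-modules, so it is onto on invariants.

For the consequence, let $\phi,\psi\in\operatorname{Hom}_H(R,\Omega_c)$ with $\phi\neq0$. Apply the first assertion to $\psi\phi^{-1}$ on $X=\phi(R)$. This shows that $\psi$ lies in the $V^H$-submodule generated by $\phi$. ∎

**Proof of (b).** By (3) and Lemma 4 with $H=G$, the $\mathcal W$-module $M_\lambda$ is irreducible. So $M_\lambda=\mathcal We^\lambda$. The image of the map $T_\lambda\to\pi_\lambda$ in (F3) therefore contains $M_\lambda$. By Lemma 2, this map is an isomorphism onto $M_\lambda$. ∎

**Lemma 5.** *Each map $Y:\Omega_c\otimes\Omega_{c'}\to\Omega\{z\}$ is injective.*

*Let $v=(v_1,\dots,v_r)$, where each $v_k$ lies in some $\Omega_c$. If the orbit $Gv$ is closed and $H$ is the stabilizer of $v$, then $\mathcal W$ and the $v_k$ generate $\Omega^H$.*

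*Proof.* *Step 1: injectivity.* Suppose $\sum_kY(u^k,z)x^k=0$, and let $a\in V$. By locality, for large $N$,
$$(z_1-z)^N\sum_kY(u^k,z)Y(a,z_1)x^k=0.$$
The powers of $z_1$ are bounded below, so we may cancel $(z_1-z)^N$. Thus the kernel of $Y$ is stable under all $1\otimes a_n$. By skew-symmetry it is also stable under all $a_n\otimes1$.

By Lemma 3 and Schur's lemma, $\Omega_c\otimes\Omega_{c'}$ is irreducible under these operators. Since $Y(e^\lambda,z)e^\mu\neq0$, the kernel is zero.

*Step 2: matrix coefficients.* Let $B\subset\Omega^H$ be the subalgebra generated by $\mathcal W$ and the $v_k$. It is graded by $P/Q$, and below we take its elements homogeneous. Write $X_b$ for the span of $Gb$. Let $C\subset\mathbb C[G]$ be the span of the functions $g\mapsto\phi(gb)$, with $b\in B$ and $\phi\in\Omega^*$.

By Step 1, every linear functional on the finite-dimensional space $X_b\otimes X_{b'}$ is a finite sum of functionals $x\otimes x'\mapsto\phi(x_nx')$. Since $(gb)_n(gb')=g(b_nb')$, the space $C$ is closed under products. It contains the constants and the coordinates of $g\mapsto gv$. As $Gv\cong G/H$ is closed, $C$ contains $\mathbb C[G/H]$.

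*Step 3: generation.* Let $u\in\Omega_c^H$. The coordinates of $g\mapsto gu$ lie in $C$. So there are $b_k\in B$ and linear maps $\Phi_k:X_{b_k}\to X_u$ with
$$u=\sum_kg^{-1}\Phi_k(gb_k)\qquad\text{for all }g\in G.$$
Averaging over $SU(3)$, we may take the $\Phi_k$ to be $G$-linear. The action of the centre of $G$ then forces $\Phi_k=0$ unless $b_k\in\Omega_c$. Lemma 4 for the group $G$ gives $\Phi_k(b_k)\in\mathcal Wb_k$. Hence $u\in B$. ∎

## 7. The parafermion algebras

### Six generators of $\Omega$

The $G$-modules generated by $e^{\varpi_1}$ and $e^{\varpi_2}$ are $\mathbb C^3$ and its dual. They have bases $x_{\varepsilon_i}$ and $x_{-\varepsilon_i}$, indexed by charge. Take $x_{\varepsilon_1}=e^{\varpi_1}$ and $x_{-\varepsilon_1}=y_1$, and obtain the others by applying the cyclic permutation matrices in $G$.

Put $i=1$ and $\lambda=\varpi_1$ in (4). Since $\alpha_1+\rho=3\varepsilon_1$ and $\alpha_1\rho=2\varepsilon_1^2+\varepsilon_2\varepsilon_3$, the symbol is $z^{-10/3}$ times
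$$(6+6\varepsilon_1z+\alpha_1\rho z^2)\exp(-\varepsilon_1z)=6+p_2z^2-p_3z^3+\cdots.$$
The coefficients of weight at most $3$ are $G$-invariant. So for every $i$,
$$Y(x_{-\varepsilon_i},z)x_{\varepsilon_i}=z^{-10/3}\big(6\cdot\mathbf 1+z^2u'+z^3u''+\cdots\big),\tag{6}$$
where $u',u''\in\mathcal W$ have symbols $p_2$ and $-p_3$. The vector $L(-1)\omega$ has symbol zero, so $u'$ and $u''$ generate $\mathcal W$.

The orbit of the triple $(x_{\varepsilon_1},x_{\varepsilon_2},x_{\varepsilon_3})$ is a nonzero level set of the determinant, and its stabilizer is trivial. The orbit of the pair $(x_{\varepsilon_1},x_{-\varepsilon_1})$ is a nonzero level set of the duality pairing, and its stabilizer is $SL_2$. Lemma 5 gives:
$$\text{the six }x_{\pm\varepsilon_i}\text{ generate }\Omega,\qquad\text{the two }x_{\pm\varepsilon_1}\text{ generate }\Omega^{SL_2}.\tag{7}$$

### Restoring the Cartan currents

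Take a second Heisenberg algebra, with currents $\bar a\in\bar{\mathfrak h}$, the opposite form $-2(\ ,\ )$, and its standard conformal vector. Its Fock modules are $\bar\pi_\mu$, and $\bar e^\mu$ has weight $-(\mu,\mu)$. For a charge-graded subalgebra $B\subset\Omega$, put
$$\widetilde B=\bigoplus_{\mu\in P}B^\mu\otimes\bar\pi_\mu .$$
The total form vanishes on the diagonal copy of $P$, so $\widetilde B$ is an ordinary vertex algebra. The commutant of $\bar{\mathfrak h}$ in it is $B^0$.

Every subspace of $\widetilde\Omega$ stable under the $\bar a(n)$ has the form $\bigoplus I^\mu\otimes\bar\pi_\mu$. Moreover, the $\bar e^{\mu+\nu}$-component of $Y(u\otimes\bar e^\mu,z)(v\otimes\bar e^\nu)$ is $z^{-2(\mu,\nu)}Y(u,z)v$. It follows that:

- $B\mapsto\widetilde B$ is an inclusion-preserving bijection onto the subalgebras of $\widetilde\Omega$ containing $\bar{\mathfrak h}$;
- the ideals of $\widetilde B$ come from charge-graded ideals of $B$.

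**Proof of (c).** Put $A=\widetilde\Omega$ and $J_\mu=x_\mu\otimes\bar e^\mu$ for $\mu=\pm\varepsilon_i$. By Lemma 3, $A$ is simple. By (7), it is generated by $\bar{\mathfrak h}$ and the six $J_\mu$.

The summand of $A$ coming from the weight $\mu$ of $R_\lambda$ has lowest conformal weight
$$(\lambda,\lambda)-(\mu,\mu)+\lambda_1+\lambda_2\ \ge\ \lambda_1+\lambda_2 .$$
These numbers are integers, and $\mathcal W$ has no vectors of weight one. So $A_0=\mathbb C\mathbf 1$, and $A_1$ is an eight-dimensional Lie algebra spanned by $\bar{\mathfrak h}$ and the $J_\mu$. By construction and (6),
$$[\bar a,J_\mu]=-2(a,\mu)J_\mu,\qquad Y(J_{-\varepsilon_i},z)J_{\varepsilon_i}=6z^{-2}\mathbf 1-6z^{-1}\bar\varepsilon_i+\cdots.$$
Thus $J_{\pm\varepsilon_i}$ and $\bar\varepsilon_i$ span a copy of $\mathfrak{sl}_2$, with coroot $-\frac32\bar\varepsilon_i$. This coroot has squared length $-3$, so the level is $-3/2$.

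A nonzero ideal of $A_1$ is $\bar{\mathfrak h}$-stable. It therefore contains some $J_\mu$, and hence a copy of $\mathfrak{sl}_2$. So $A_1$ is semisimple of dimension $8$, which means $A_1\cong\mathfrak{sl}_3$, with Cartan subalgebra $\bar{\mathfrak h}$. Since $A$ is simple and generated by $A_1$,
$$A\cong L_{-3/2}(\mathfrak{sl}_3),\qquad N(\mathfrak{sl}_3)\cong\Omega^0=V^T.$$

Now let $B=\Omega^{SL_2}$. By (7), $\widetilde B$ is generated by $\bar{\mathfrak h}$ and $J_{\pm\varepsilon_1}$. So it is the tensor product of a rank one Heisenberg algebra and an affine $\mathfrak{sl}_2$ vertex algebra $A'$ of level $-3/2$.

A nonzero charge-graded ideal of $B$ meets $V^{SL_2}$. To see this, multiply a homogeneous element by the appropriate one of $\mathbf 1,x_{\pm\varepsilon_1}$, and use the injectivity in Lemma 5. The algebra $V^{SL_2}$ is simple by Lemma 4, so the ideal contains $\mathbf 1$. Hence $\widetilde B$ is simple, and $A'=L_{-3/2}(\mathfrak{sl}_2)$. Taking the commutant of $\bar{\mathfrak h}$ gives
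$$N(\mathfrak{sl}_2)\cong B^0=V^{GL_2}.$$

Both isomorphisms preserve weights. They therefore preserve conformal vectors, since the weight two space of $V$ is $\mathbb C\omega$.

The two decompositions follow from (b) and the classical branching rules for $\lambda\in P_+\cap Q$:
$$\dim R_\lambda^T=\min(\lambda_1,\lambda_2)+1,\qquad\dim R_\lambda^{GL_2}=\delta_{\lambda_1,\lambda_2}.\qquad∎$$

**Proof of (d).** The $G$-module generated by $e^\rho$ is the adjoint representation, and it consists of primary vectors of weight $4$. Its $T$-fixed part $\mathfrak t$ is a copy of the Cartan subalgebra. Elements of $\mathfrak t$ are semisimple, so their orbits are closed.

A regular element of $\mathfrak t$ has stabilizer $T$, and $\operatorname{diag}(2,-1,-1)$ has stabilizer $GL_2$. By Lemma 5, each of $V^T$ and $V^{GL_2}$ is generated by $\mathcal W$ and one element of $\mathfrak t$. By (F2), $\mathcal W$ is generated by $w$. ∎

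**Proof of (e).** Both $N(\mathfrak{sl}_2)$ and $V^T$ agree with $\mathcal W$ in weights at most $3$. So a conformal embedding $N(\mathfrak{sl}_2)\to V^T$ maps $\mathcal W$ onto $\mathcal W$. It maps the weight $4$ generator into $\mathcal W+\mathfrak t$.

Its image is therefore generated by $\mathcal W$ and an element of $\mathfrak t$. By Lemma 5 the image is $V^H$, where $H\supset T$ is the centralizer of that element. This group is reductive. By Lemma 4, $V$ is completely reducible over $V^H$, and so is its submodule $V^T=\Omega^0$. ∎
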